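\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\numberwithin{equation}{section}
\newcommand{\tn}{\tilde{n}}
\newcommand{\hQ}{\widehat{Q}}

\begin{document}

\title[Limit theorems for Bessel-like walks]{A short proof of Alexander's limit theorems for Bessel-like random walks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a recurrent nearest-neighbor walk on the half-line with drift $-\delta/2x+o(1/x)$, Alexander found the exact asymptotics of the law of the first return time to 0. We give a short elementary proof under the same hypotheses. The tail of the return time is an expectation for the walk conditioned to avoid 0. The limit law of that walk is found by computing moments, and one recursive inequality justifies passing to the limit in the expectation. Point probabilities then follow by monotonicity, as do Alexander's local limit theorems for other starting and ending heights.
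\end{abstract}
\maketitle

\section{Introduction}
Let $\{X_n\}$ be a Markov chain on $\{0,1,2,\dots\}$ which moves from $x$ to $x+1$ with probability $p_x$ and to $x-1$ with probability $q_x=1-p_x$. Suppose that $p_0=1$, and that for $x\geq1$ we have $0<p_x<1$ and
\begin{equation}\label{model}
 p_x=\frac12\left(1-\frac{\delta}{2x}+\frac{R_x}{2}\right),\qquad R_x=o(1/x).
\end{equation}
Such a chain is called a \emph{Bessel-like walk}. Alexander \cite{Al11} proved that for $\delta>-1$ its first return to 0 occurs at a large even time $n$ with probability asymptotic to $n^{-(3+\delta)/2}$ times an explicit slowly varying function. He also found the tail of the return time in the recurrent case with $\delta=-1$. These results form his main theorem, Theorem \ref{main} below. From it he derived three local limit theorems which are uniform in the height.

The proof in \cite{Al11} cuts an excursion into three pieces and controls the outer two by confinement estimates. It couples the middle piece to a walk imbedded in a Bessel process, and compares the clock of that walk with the clock of the diffusion. Point probabilities are reached by switching lattice paths. The case $\delta=-1$ goes through duality and a strong renewal theorem.

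The study of drifts of order $1/x$ goes back to Lamperti, who obtained gamma limit laws by the method of moments \cite{La62}. Later work on excursions and hitting times includes \cite{HMW} and \cite{BK}; for the analogous diffusions see \cite{KK21}. Closest to our approach is the work of Denisov, Korshunov and Wachtel \cite{DKW12,DKW25}. They study invariant measures and, in \cite{DKW25}, tails of recurrence times, by applying a Doob transform and using limit theorems for the resulting transient chain. Since they allow general jumps, they must construct and estimate a harmonic or nearly harmonic function.

We take from them the idea of combining a Doob transform with Lamperti's limit law. For steps $\pm1$ the harmonic function is the explicit scale function $M$, and the transformed walk $\{Y_n\}$ satisfies $P_0(\tau_0>n)=E(1/M_{Y_n})$, where $\tau_0$ is the return time. The difficulty is that weak convergence of $Y_n/\sqrt n$ does not control the contribution of small values of $Y_n$ to this expectation. The point of this paper is that no estimate of the walk at low heights is needed. The inequality
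\[
 P_0(\tau_0>n+m)\leq E\min\big(P_0(\tau_0>m),\,1/M_{Y_n}\big)
\]
bounds that contribution by a small multiple of the unknown tail itself. It yields the sharp constant, simultaneously for all $\delta\geq-1$.

The proof of Theorem \ref{main} occupies Sections \ref{cond}--\ref{point}. Besides basic facts about Markov chains and weak convergence, it uses only two textbook properties of regular variation. In Sections \ref{hit} and \ref{last} we also recover the other three theorems of \cite{Al11}. Neither the Bessel process nor a strong renewal theorem is used anywhere.

\section{Main Results}
We use the notation of \cite{Al11}, and our four theorems carry the same numbers as there. Write $P_k$ for the law of the walk started at $k$, let $\tau_j=\min\{n\geq1:X_n=j\}$, and put
\[
 \kappa=\frac{1+\delta}{2},\qquad \lambda_x=\prod_{j=1}^x\frac{q_j}{p_j},\qquad
 M_x=\sum_{j=0}^{x-1}\lambda_j,\qquad L(x)=e^{R_1+\dots+R_x}.
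\]
Thus $\lambda_0=1$, $M_0=0$ and $M_1=1$. Noninteger indices are rounded down. Since $p_x\lambda_x=q_x\lambda_{x-1}$, we have $p_xM_{x+1}+q_xM_{x-1}=M_x$ for $x\geq1$. This gives the gambler's ruin formula
\begin{equation}\label{ruin}
 P_0(\tau_k<\tau_0)=1/M_k,\qquad k\geq1.
\end{equation}
Throughout we assume \eqref{model}, with $\delta\geq-1$ and $M_x\to\infty$. The last condition is recurrence, and it is automatic for $\delta>-1$.

We use the following facts about a positive sequence $h$ which is regularly varying with index $\alpha$; see \cite[Section 1.5]{BGT}.
\begin{itemize}
\item[(a)] As $x\to\infty$, $h(tx)/h(x)\to t^\alpha$ uniformly for $t$ in compact subsets of $(0,\infty)$.
\item[(b)] The sum $H(x)=\sum_{j<x}h(j)$ is regularly varying with index $(\alpha+1)^+$, and $xh(x)/H(x)\to(\alpha+1)^+$.
\end{itemize}
The function $L$ is slowly varying, and $\log(q_x/p_x)=\delta/x-R_x+O(x^{-2})$. Hence there is a constant $K_0>0$ for which
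\begin{equation}\label{scale}
 \lambda_x\sim K_0x^{2\kappa-1}L(x)^{-1},\qquad\text{and by (b),}\qquad \frac{x\lambda_x}{M_x}\to2\kappa .
\end{equation}
Also by (b), $M$ is regularly varying with index $2\kappa$.

\begin{theorem}\label{main}
Let $c_\kappa=1/(2^\kappa\Gamma(\kappa+1))$. As $n\to\infty$,
\begin{equation}\label{tail}
 P_0(\tau_0\geq n)\sim\frac{c_\kappa}{M_{\sqrt n}}\sim
 \begin{cases}
 \dfrac{2^{1-\kappa}}{K_0\Gamma(\kappa)}\,n^{-\kappa}L(\sqrt n)&\text{if }\delta>-1,\\[3mm]
 \dfrac{1}{K_0\nu(n)}&\text{if }\delta=-1,
 \end{cases}
\end{equation}
where $\nu(n)=\sum_{2\leq l\leq n,\ l\text{ even}}1/(lL(\sqrt l))$. If $\delta>-1$, then along even $n$,
\begin{equation}\label{local}
 P_0(\tau_0=n)\sim\frac{2\kappa c_\kappa}{nM_{\sqrt n}}
 \sim\frac{2^{2-\kappa}\kappa}{K_0\Gamma(\kappa)}\,n^{-(\kappa+1)}L(\sqrt n).
\end{equation}
\end{theorem}

In each display the second equivalence comes directly from \eqref{scale}. To see this for $\delta=-1$, note that the $x+O(1)$ even integers $l\in[x^2,(x+1)^2)$ contribute $(1+o(1))\lambda_x/K_0$ to $\nu$, and that $\sum\lambda_x=\infty$. So only the first equivalences remain to be proved.

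In the other theorems $\tn$ is the even member of $\{n,n+1\}$, limits are taken as $n\to\infty$, and the constants $K_i$ depend only on the walk.

\begin{theorem}\label{hitting}
Let $\delta>-1$. Uniformly in $k\geq1$ with $n-k$ even,
\begin{equation}\label{hit1}
 P_k(\tau_0=n)=M_k\,P_0(\tau_0=\tn)\big(e^{-k^2/2n}+o(1)\big).
\end{equation}
There is $K_1\geq4$ such that for all $n\geq1$ and $k\geq K_1\sqrt n$,
\begin{equation}\label{hit2}
 P_k(\tau_0=n)\leq n^{-1}e^{-k^2/4n}.
\end{equation}
\end{theorem}

When $k/\sqrt n$ stays in a compact subset of $(0,\infty)$, (a) and \eqref{local} turn \eqref{hit1} into
\begin{equation}\label{hit3}
 P_k(\tau_0=n)\sim\frac{2}{\Gamma(\kappa)n}\left(\frac{k^2}{2n}\right)^\kappa e^{-k^2/2n}.
\end{equation}

Next let $\mu_0(n)=E_0(\tau_0;\tau_0\leq n)$, which increases to $E_0(\tau_0)\leq\infty$, and define
\[
 \Phi(v)=e^{-v}\quad\text{if }\kappa<1,\qquad
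 \Phi(v)=\int_v^\infty\frac{w^{\kappa-1}e^{-w}}{\Gamma(\kappa)}\,dw\quad\text{if }\kappa\geq1.
\]

\begin{theorem}\label{return}
Let $\delta>-1$ and $u_n=P_0(X_n=0)$. Along even $n$,
\begin{equation}\label{ret0}
 u_n\sim\frac{2^\kappa K_0\,n^{\kappa-1}}{\Gamma(1-\kappa)L(\sqrt n)}\quad\text{if }\kappa<1,\qquad
 u_n\sim\frac{2}{\mu_0(n)}\quad\text{if }\kappa\geq1.
\end{equation}
Uniformly in $k\geq0$ with $n-k$ even,
\begin{equation}\label{ret1}
 P_k(X_n=0)=u_{\tn}\big(\Phi(k^2/2n)+o(1)\big).
\end{equation}
For all $n\geq1$ and $k\geq K_1\sqrt n$,
\begin{equation}\label{ret2}
 P_k(X_n=0)\leq K_2u_{\tn}e^{-k^2/4n}.
\end{equation}
\end{theorem}

The measure $\pi_x=1/(p_x\lambda_x)$ satisfies $\pi_xp_x=\pi_{x+1}q_{x+1}$, so it is reversible for the walk. Note that $\pi_0=1$, $\pi_1=1/q_1$ and $\pi_x\sim2x^{1-2\kappa}L(x)/K_0$.

\begin{theorem}\label{position}
Let $\delta>-1$. Uniformly in $k\geq0$ with $n-k$ even,
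\begin{equation}\label{pos1}
 P_0(X_n=k)=\pi_ku_{\tn}\big(\Phi(k^2/2n)+o(1)\big).
\end{equation}
For all $n\geq1$ and $k\geq K_1\sqrt n$ this probability is at most $K_2\pi_ku_{\tn}e^{-k^2/4n}$, and if $\delta<1$ it is at most $K_3n^{-1/2}e^{-k^2/5n}$.
\end{theorem}

In \cite{Al11} the last three theorems are stated separately for $k^2/n<\chi$, for $\chi\leq k^2/n\leq1/\chi$ and for $k^2/n>1/\chi$, with $\chi$ small. The first two ranges are covered by \eqref{hit1}, \eqref{ret1} and \eqref{pos1}, because $e^{-v}$ and $\Phi(v)$ are positive, continuous and equal to 1 at $v=0$. In the third range the bounds of \cite{Al11} have the factor $e^{-k^2/8n}$, so for small $\chi$ they follow from ours, whatever the constants in front.

\section{Conditioning}\label{cond}
Let $Q$ be the transition matrix of the walk restricted to $\{1,2,\dots\}$. Since $QM=M$, the matrix
\[
 \hQ(x,y)=Q(x,y)M_y/M_x
\]
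is stochastic. Let $\{Y_n,n\geq1\}$ be the chain with this transition matrix and $Y_1=1$. The factors $M_y/M_x$ telescope along a path, so
\begin{equation}\label{doob}
 P(Y_n=k)=M_kQ^{n-1}(1,k)=M_kP_0(X_n=k,\tau_0>n).
\end{equation}
The following lemma is a case of Lamperti's limit theorem \cite{La62}. We include his moment argument, which is short in this setting.

\begin{lemma}\label{gamma}
$Y_n/\sqrt n$ converges in distribution to a random variable $Z$ with density $c_\kappa z^{2\kappa+1}e^{-z^2/2}$ on $(0,\infty)$.
\end{lemma}

\begin{proof}
The drift of $\{Y_n\}$ at $x$ is
\[
 b_x=\frac{p_xM_{x+1}-q_xM_{x-1}}{M_x}=p_x-q_x+\frac{2p_x\lambda_x}{M_x},
\]
so $xb_x\to-\delta/2+2\kappa=\kappa+\frac12$ by \eqref{scale}. The steps are $\pm1$. Hence for each fixed integer $j\geq1$, as $x\to\infty$,
\begin{align*}
 E(Y_{n+1}^{2j}-Y_n^{2j}\mid Y_n=x)&=2jx^{2j-1}b_x+j(2j-1)x^{2j-2}+O(x^{2j-3})\\
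 &=\big(2j(\kappa+j)+o(1)\big)x^{2j-2}.
\end{align*}
For fixed $x$, \eqref{doob} and recurrence give $P(Y_n\leq x)\leq M_xP_0(\tau_0>n)\to0$. Taking expectations therefore yields
\[
 EY_{n+1}^{2j}-EY_n^{2j}\sim2j(\kappa+j)\,EY_n^{2j-2}.
\]
Summing over $n$ and using induction on $j$, we get
\[
 E(Y_n^2/2n)^j\to(\kappa+1)(\kappa+2)\cdots(\kappa+j).
\]
These are the moments of the gamma law with shape $\kappa+1$. That law is determined by its moments, and it is the law of $Z^2/2$.
\end{proof}

\section{Proof of the tail asymptotics \eqref{tail}}\label{tailsec}
Put
\[
 T_n=P_0(\tau_0>n),\qquad s_n=M_{\sqrt n},\qquad a_n=s_nT_n,\qquad W_n=s_n/M_{Y_n}.
\]
The sequence $s_n$ is regularly varying with index $\kappa$. As $P_0(\tau_0\geq n)=T_{n-1}$, our task is to show that $a_n\to c_\kappa$.

By Lemma \ref{gamma} and (a), $W_n$ converges in distribution to $W=Z^{-2\kappa}$, and
\[
 EW=c_\kappa\int_0^\infty ze^{-z^2/2}\,dz=c_\kappa.
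\]
By \eqref{doob} we have $a_n=EW_n$. So Fatou's lemma gives $\liminf a_n\geq c_\kappa$.

For the upper bound, observe as in \cite{Al11} that an excursion is longer than $m$ if it reaches $k$ and then survives $m$ more steps. By \eqref{ruin} this says $P_k(\tau_0>m)/M_k\leq T_m$. The same ratio is trivially at most $1/M_k$. The Markov property at time $n$ and \eqref{doob} now give
\[
 T_{n+m}=\sum_{k\geq1}P(Y_n=k)\frac{P_k(\tau_0>m)}{M_k}\leq E\min\big(T_m,1/M_{Y_n}\big).
\]
Let $N=n+m$ and $A>0$. Bound the minimum by its first entry when $W_n\geq A$, and by its second entry otherwise. After multiplication by $s_N$ this yields
\begin{equation}\label{key}
 a_N\leq\frac{s_N}{s_n}\,E(W_n\wedge A)+\frac{s_N}{s_m}\,P(W_n\geq A)\,a_m.
\end{equation}

Fix $\eta\in(0,1)$, choose $A$ with $P(W\geq A)<\eta^{1+\kappa}$, and take $m=\lceil\eta N\rceil$. As $N\to\infty$, the first term on the right of \eqref{key} tends to $(1-\eta)^{-\kappa}E(W\wedge A)$. The coefficient of $a_m$ has limit superior at most $\eta^{-\kappa}P(W\geq A)<\eta$. Hence there is $N_0$ such that for $N>N_0$ we have $\lceil\eta N\rceil<N$ and
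\begin{equation}\label{contract}
 a_N\leq C_\eta+\eta\,a_{\lceil\eta N\rceil},\qquad\text{where }C_\eta=(1-\eta)^{-\kappa}c_\kappa+\eta.
\end{equation}
By induction on $N$, no $a_N$ exceeds $\max(a_1,\dots,a_{N_0},C_\eta/(1-\eta))$. Thus $\limsup a_N$ is finite, and \eqref{contract} shows that it is at most $C_\eta/(1-\eta)$. Letting $\eta\to0$ gives $\limsup a_N\leq c_\kappa$, which proves \eqref{tail}.

\section{Proof of \eqref{local}}\label{point}
Write $f_n=P_0(\tau_0=n)$, and recall that $u_n=P_0(X_n=0)$. The next lemma is classical; it can also be read off from the spectral representation of \cite{KM59}. The statement about $u_n$ is needed only in Section \ref{last}.

\begin{lemma}\label{timemono}
Both $f_n$ and $u_n$ are nonincreasing along even $n\geq2$.
\end{lemma}

\begin{proof}
By reversibility $Q$ is symmetric on $\ell^2(\pi)$. It is a contraction, because $(Qg)^2\leq Q(g^2)$ and $\pi Q\leq\pi$. If $e$ is the indicator of the state 1, it follows that $\pi_1Q^{2j}(1,1)=\|Q^je\|^2$ is nonincreasing in $j$. Now $f_{2j+2}=q_1Q^{2j}(1,1)$. For $u_{2j}$, use the full transition matrix and the state 0 instead.
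\end{proof}

We finish with the usual monotone density argument. Let $n$ be even, $\eta\in(0,1)$ and $r=2\lfloor\eta n/2\rfloor$. By the lemma,
\begin{equation}\label{diff}
 T_n-T_{n+r}\leq\frac r2f_n\leq T_{n-r}-T_n.
\end{equation}
By \eqref{tail}, $T_n$ is regularly varying with index $-\kappa$. So all limit points of $nf_n/(2T_n)$ lie between
\[
 \frac{1-(1+\eta)^{-\kappa}}{\eta}\qquad\text{and}\qquad\frac{(1-\eta)^{-\kappa}-1}{\eta}.
\]
Both bounds tend to $\kappa$ as $\eta\to0$. For $\kappa>0$ we conclude that $f_n\sim2\kappa T_n/n$. This is \eqref{local}, and the proof of Theorem \ref{main} is complete.

\section{Proof of Theorem \ref{hitting}}\label{hit}
To make Lemma \ref{gamma} local we use monotonicity in the height. This standard property of birth-death chains takes the place of the path-switching inequalities of \cite{Al11}.

\begin{lemma}\label{spacemono}
For fixed $n\geq1$, neither $P_k(\tau_0=n)/M_k$ (for $k\geq1$) nor $P_k(X_n=0)$ (for $k\geq0$) increases when $k$ is replaced by $k+2$.
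\end{lemma}

\begin{proof}
Run copies of the walk from $k$ and $k+2$, independently until they meet and together afterwards. Their difference is even, so they cannot cross without meeting. Hence the lower copy is at the lowest state whenever the upper one is. This proves the second claim. The same argument for $\hQ$ proves the first, since $P_k(\tau_0=n)/M_k=q_1\hQ^{n-1}(k,1)$.
\end{proof}

We also use P\'olya's elementary observation: if nonnegative nonincreasing functions on $[0,\infty)$ converge pointwise to a continuous function which vanishes at infinity, then they converge uniformly.

For $z\geq0$ let $k$ be the least positive integer with $k\geq z\sqrt n$ and $n-k$ even, and set
\[
 h_n(z)=\frac{P_k(\tau_0=n)}{M_kf_{\tn}}.
\]
This function is nonincreasing, so \eqref{hit1} will follow if $h_n(z)\to e^{-z^2/2}$ for each $z\geq0$. For odd $n$ we have $h_n(0)=1$. For even $n$ we have $h_n(0)=f_{n+2}/f_n\to1$, because $M_2=1/p_1$ and $f_{n+2}=p_1P_2(\tau_0=n)$.

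To treat $z>0$, note that reversibility gives $Q^{n-1}(1,k)=\pi_kq_1Q^{n-1}(k,1)=\pi_kP_k(\tau_0=n)$. So by \eqref{doob}, for $n-k$ even,
\begin{equation}\label{rev}
 P(Y_n=k)=\pi_kM_k^2\,\frac{P_k(\tau_0=n)}{M_k}=\pi_kM_k^2f_{\tn}\,h_n(k/\sqrt n).
\end{equation}
By \eqref{scale}, $\pi_kM_k\sim k/\kappa$. With \eqref{local} and (a) this shows that
\[
 \pi_kM_k^2f_{\tn}\sim\frac{2}{\sqrt n}\,c_\kappa\left(\frac{k}{\sqrt n}\right)^{2\kappa+1},
\]
uniformly for $k/\sqrt n$ in compact subsets of $(0,\infty)$. Given $0<y<z$, sum \eqref{rev} over those $k\in[y\sqrt n,z\sqrt n]$ with $n-k$ even. Lemma \ref{gamma} and the monotonicity of $h_n$ give
\[
 \limsup_n h_n(z)\leq\frac{\int_y^zt^{2\kappa+1}e^{-t^2/2}\,dt}{\int_y^zt^{2\kappa+1}\,dt}\leq\liminf_n h_n(y).
\]
Let $y\uparrow z$ in the first inequality and $z\downarrow y$ in the second. This proves \eqref{hit1}.

For \eqref{hit2} we may assume that $n-k$ is even. Let $z=k/\sqrt n\geq4$ and $\ell=\lceil\sqrt n\rceil$, so that $\ell\leq2\sqrt n\leq k/2$. The interval $[k-\ell,k]$ contains at least $\sqrt n/2$ integers $j$ with the parity of $k$. By regular variation each of them satisfies $\pi_jM_j^2\geq\gamma kM_k$, where $\gamma>0$ depends only on the walk. So \eqref{rev} and Lemma \ref{spacemono} give
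\begin{equation}\label{window}
 P(Y_n\geq k-\ell)\geq\tfrac12\gamma k\sqrt n\,P_k(\tau_0=n)\geq2\gamma n\,P_k(\tau_0=n).
\end{equation}
We bound the left side by an exponential moment. Let $B=\sup_xx|b_x|$, $t=k/n$ and $\psi(x)=\cosh(t(x-\ell)^+)$. For $x>\ell$,
\[
 \hQ\psi(x)=\psi(x)\cosh t+b_x\sinh(t(x-\ell))\sinh t\leq\psi(x)\left(1+\frac{Bt}{\ell}\right)\cosh t.
\]
For $x\leq\ell$ we have $\psi(x)=1$ and $\hQ\psi(x)\leq\cosh t$. Thus $\hQ\psi\leq e^{t^2/2+Bt/\ell}\psi$ everywhere, and $E\psi(Y_n)\leq e^{z^2/2+Bz}$. Since $\psi(k-\ell)\geq\frac12e^{z^2-4z}$, Markov's inequality and \eqref{window} yield
\[
 nP_k(\tau_0=n)\leq\gamma^{-1}e^{-z^2/2+(B+4)z}.
\]
The right side is at most $e^{-z^2/4}$ for all large $z$, which proves \eqref{hit2}.

\section{Proof of Theorems \ref{return} and \ref{position}}\label{last}
Because $u_{2j}$ is monotone, \eqref{ret0} requires only Karamata's Tauberian theorem \cite[Corollary 1.7.3]{BGT}. It states that if $d_j\geq0$ and $V$ is regularly varying with index $\beta\geq0$, then $\sum_{j<n}d_j\sim V(n)$ if and only if $\sum_jd_jt^j\sim\Gamma(1+\beta)V(1/(1-t))$ as $t\uparrow1$.

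Let $\rho=\min(\kappa,1)$, $U_n=\sum_{j<n}u_j$ and $\mu(n)=\sum_{j<n}T_j=\mu_0(n)+nT_n$. By (b), $\mu$ is regularly varying with index $1-\rho$, and $nT_n/\mu(n)\to1-\rho$. The renewal equation reads $(1-t)\sum_jT_jt^j\sum_ju_jt^j=1$. Applying the Tauberian theorem in both directions, we obtain
\[
 U_n\sim\frac{n}{\Gamma(1+\rho)\Gamma(2-\rho)\mu(n)}.
\]
In particular $U_n$ is regularly varying with index $\rho$. Lemma \ref{timemono} lets us take differences as in \eqref{diff}, with the result
\begin{equation}\label{uU}
 u_{\tn}\sim\frac{2\rho U_n}{n}\sim\frac{2}{\Gamma(\rho)\Gamma(2-\rho)\mu(n)}.
\end{equation}
Here $\mu(n)\sim\mu_0(n)$ if $\kappa\geq1$, and $\mu(n)\sim nT_n/(1-\kappa)$ if $\kappa<1$. With \eqref{tail} this proves \eqref{ret0}.

For $k\geq1$ we follow \cite{Al11} in decomposing at the first visit to 0:
\begin{equation}\label{renew}
 P_k(X_n=0)=\sum_{0\leq j<n}u_jP_k(\tau_0=n-j).
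\end{equation}
If $k\geq K_1\sqrt n$, then $m^{-1}e^{-k^2/4m}$ is increasing for $0<m\leq n$. So by \eqref{hit2} the sum is at most $U_nn^{-1}e^{-k^2/4n}$, and \eqref{ret2} follows from \eqref{uU}.

Next consider \eqref{ret1}. The ratio $P_k(X_n=0)/u_{\tn}$ equals 1 when $k\in\{0,1\}$ has the parity of $n$. By Lemma \ref{spacemono} and P\'olya's observation, it therefore suffices to show that the ratio tends to $\Phi(v)$ when $k^2/2n\to v\in(0,\infty)$. Define a continuous function on $[0,1]$ by
\[
 \phi(t)=\frac{(v/t)^\kappa e^{-v/t}}{\Gamma(\kappa)\,t},\qquad\phi(0)=0.
\]
Uniformly in $1\leq m\leq n$ with $m-k$ even, we have
\[
 \frac n2P_k(\tau_0=m)=\phi(m/n)+o(1).
\]
Indeed, for $m\geq\eta n$ this is \eqref{hit3}. For $m<\eta n$ with $\eta$ small, the left side and $\phi(m/n)$ are both uniformly small, by \eqref{hit2} and continuity.

The probability measure with mass $u_j/U_n$ at $j/n$, for $0\leq j<n$, converges weakly to $\rho t^{\rho-1}dt$ on $[0,1]$, because $U_{tn}/U_n\to t^\rho$. So \eqref{renew} and \eqref{uU} give
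\[
 \frac{P_k(X_n=0)}{u_{\tn}}\to\int_0^1\phi(1-t)\,t^{\rho-1}\,dt
 =\int_v^\infty\frac{w^{\kappa-1}e^{-w}}{\Gamma(\kappa)}\left(1-\frac vw\right)^{\rho-1}dw,
\]
where we substituted $w=v/(1-t)$. For $\kappa\geq1$ this is $\Phi(v)$ by definition. For $\kappa<1$ the integrand is $(w-v)^{\kappa-1}e^{-w}/\Gamma(\kappa)$, so the integral is $e^{-v}$. This proves Theorem \ref{return}.

By reversibility $P_0(X_n=k)=\pi_kP_k(X_n=0)$, which gives all of Theorem \ref{position} except its last bound. For that bound, note that $\pi_{k+1}/\pi_k=1-\delta/k+o(1/k)$, so $\pi_k/k$ is eventually decreasing. For $\delta<1$ we also have $\pi_{\sqrt n}u_{\tn}=O(n^{-1/2})$, by \eqref{ret0}. Hence $\pi_ku_{\tn}=O(zn^{-1/2})$ for $z=k/\sqrt n\geq1$. Since $ze^{-z^2/4}=O(e^{-z^2/5})$, Theorem \ref{position} follows.

We close with a remark on $\delta=-1$. The low-height parts of Theorems 2.3 and 2.4 of \cite{Al11} do not explicitly exclude this value, although the proofs there use $\delta>-1$. In fact \eqref{ret1} and \eqref{pos1} remain true, by the birth-death duality of \cite{DFPS} in the following form. The differences $D_n(x)=P_{x-1}(X_n=0)-P_{x+1}(X_n=0)$, $x\geq1$, satisfy
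\[
 D_0=\mathbf 1_{\{1\}},\qquad D_{n+1}(x)=q_{x-1}D_n(x-1)+p_{x+1}D_n(x+1),
\]
with the first term absent for $x=1$. Thus $D_n(x)=(Q^*)^n(1,x)$, where a star refers to the walk with $p_x$ and $q_x$ exchanged for $x\geq1$. That walk has $\kappa^*=1$. Summing over $x$ and using \eqref{doob}, we find that for $n-k$ even,
\[
 s^*_{n+1}P_k(X_n=0)=E(W^*_{n+1};Y^*_{n+1}>k).
\]
By Section \ref{tailsec} the nonnegative variables $W_n^*$ converge in distribution, and their means converge to the mean of the limit. They are therefore uniformly integrable. So when $k/\sqrt n\to z\geq0$, the right side tends to $c_1\int_z^\infty te^{-t^2/2}dt=c_1e^{-z^2/2}$. Dividing by the case $k\in\{0,1\}$ and using P\'olya's observation gives \eqref{ret1}, and reversibility gives \eqref{pos1}.

\end{document}
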